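\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mS}{\mathfrak{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Schur--Weyl duality for all quantum affine algebras\\ and all simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the centraliser of an arbitrary quantum affine algebra in a tensor product of affinisations of arbitrary non-trivial simple finite-dimensional modules. It is generated by the spectral parameters and by explicit operators built from the $R$-matrices. As an abstract algebra, it is determined by the denominators of these $R$-matrices, once one knows which of the modules are real. We give a basis and a presentation. The case of the vector representation of $\wh{sl}_N$ is a conjecture of Deng, Du and Fu, recently proved by Fu and Hu. For symmetric powers we obtain an affine counterpart of the fused Hecke algebra, which is the exact centraliser for every $N\geq2$. We then study the second commutant. For real modules with simple poles, it is the reflexive hull of the algebra generated by the quantum affine algebra and the symmetric functions of the spectral parameters. For the $n$-th tensor power of the $k$-th symmetric power, it equals this algebra if and only if $k=1$ or $n\leq 2$.
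\end{abstract}

\section{Introduction}

The quantum Schur--Weyl duality \cite{Ji} makes two assertions about the tensor powers of the vector representation of $U_q(gl_N)$. The first is that every endomorphism commuting with the quantum group comes from the Hecke algebra $H_n(q)$. The second names the elements of $H_n(q)$ which act as zero. Cramp\'e and Poulain d'Andecy \cite{CrP1} extended the first assertion to tensor products of symmetric powers, for which they introduced the fused Hecke algebra, and they conjectured the form of the second one (see also \cite{GP}). They regard this algebra as a ``universal'' centraliser: it does not depend on $N$, and solutions of the Yang--Baxter equation with a spectral parameter can be built inside it \cite{CrP2}. They also propose to treat other tensor products and other quantum groups.

The symmetry responsible for spectral parameters is that of a quantum affine algebra $U$. A finite-dimensional $U$-module $V$ has an affinisation $V[z^{\pm1}]$, in which the spectral parameter is a variable. The affine form of the Schur--Weyl problem is to describe the centraliser of $U$ in
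\begin{equation}\label{intro-rep}
V_1[z_1^{\pm1}]\otimes V_2[z_2^{\pm1}]\otimes\dots\otimes V_n[z_n^{\pm1}]\ .
\end{equation}
These modules are not semisimple, so the centraliser cannot be read from a list of multiplicities.

\vskip .2cm
When all factors are the vector representation of $\wh{sl}_N$, the affine Hecke algebra acts on (\ref{intro-rep}) and commutes with $U$ \cite{CP96a,GRV}. For $N\geq n$ it is known to be the whole centraliser. For $N<n$ this was conjectured by Deng, Du and Fu \cite[Conjecture 3.8.8]{DDF}, and it was proved in 2026 by Fu and Hu \cite{FH}, who also showed that the action is faithful.

For other types and other modules, Kang, Kashiwara and Kim \cite{KKK} used $R$-matrices to make quiver Hecke algebras act on completions of (\ref{intro-rep}). Their construction needs the modules to be real, which means that $V_i\otimes V_i$ is simple. Fujita \cite{Fu1} and Naoi \cite{Na} proved that the resulting functor is an equivalence for certain families of fundamental modules whose quiver is of Dynkin type. To our knowledge, the centraliser of (\ref{intro-rep}) itself was not known for the symmetric powers of \cite{CrP1}, nor for the vector representations of the other classical types.

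\vskip .2cm
In this paper we determine this centraliser in general. The algebra $U$ is of any untwisted or twisted type, the parameter $q$ is any non-zero complex number which is not a root of unity, and $V_1,\dots,V_n$ are any non-trivial simple modules, real or not.

Let us state the answer when all the $V_i$ are equal to one module $V$, which is not isomorphic to a non-trivial shift of itself. Write $x_i$ for the spectral parameters. Let $s_i$ be the normalised $R$-matrix on the factors $i$ and $i+1$, composed with the exchange of $x_i$ and $x_{i+1}$, and let $D(x_i,x_{i+1})$ be its denominator. Then the centraliser is generated by $x_1^{\pm1},\dots,x_n^{\pm1}$ and by the operators
\[
T_i=D(x_i,x_{i+1})\,\frac{s_i-1}{x_i-x_{i+1}}\quad\text{if $V$ is real,}\qquad\quad T_i=D(x_i,x_{i+1})\,s_i\quad\text{if it is not.}
\]
It is free of rank $n!$ over the Laurent polynomials, and its defining relations can be written down from $D$ alone. The general statement is Theorem \ref{thm-main}, and the relations are in Proposition \ref{prop-basis}.

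This settles both parts of the duality at once, since there is no kernel. The centraliser is also universal in a strong sense: apart from the alternative between real and non-real, it remembers nothing of $U$ and $V$ except the polynomial $D$. For symmetric powers, $D$ does not involve $N$. So a single algebra, an affine counterpart of the fused Hecke algebra, is the centraliser for all $N\geq 2$ (Corollary \ref{coro-sym}). After completion, the theorem also shows that the action of \cite{KKK} gives the whole centraliser, whatever the quiver (Remark \ref{rem-KKK}).

\vskip .2cm
The proof has two steps. We first show, by Galois theory on the highest weight space, that every endomorphism is a combination of $R$-matrices with rational coefficients. We then find which combinations have no poles, working along one hypersurface at a time. The idea of the second step is that of the residue descriptions of Hecke algebras by Kostant and Kumar \cite{KK} and by Ginzburg, Kapranov and Vasserot \cite{GKV}. Localisation at primes of height one is also used in \cite{FH}, together with the representation theory of the affine Hecke algebra. Here we need no information on the modules of the centraliser, and this is why the argument works in every type.

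\vskip .2cm
In the absence of semisimplicity, the image of $U$ need not be the whole commutant of its centraliser, even after adding the symmetric functions of the spectral parameters. We study this in the last section, for $q$ transcendental. For real modules with simple poles, the two algebras agree outside codimension two (Theorem \ref{thm-hull}). For the $n$-th tensor power of the $k$-th symmetric power, they are equal if and only if $k=1$ or $n\leq2$ (Theorem \ref{thm-second}). The case $k=1$ is due to \cite{DDF}. Thus the centraliser theorem survives fusion, while the double centraliser property does not.

\paragraph{Some perspectives.} The spectral parameters are variables throughout this paper. We do not describe the endomorphisms which may appear when they are specialised, and we do not address the conjectures of \cite{CrP1} on the finite quantum group. It also remains to decide in which other cases the double centraliser property holds. Finally, the main theorem uses only three general properties of simple modules, so it is natural to try the same argument for Yangians and for quantum affine superalgebras.

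\setcounter{tocdepth}{1}
\tableofcontents

\section{An algebra of divided difference operators}\label{sec-alg}

Let $J$ be a finite set, whose elements we call colours. Some colours are declared \emph{real}, and for all $c,d\in J$ we are given a non-zero Laurent polynomial $D_{cd}(x,y)$. The symmetric group $\mS_n$ acts on $J^n$ by $(wa)_{w(i)}=a_i$. We fix an orbit $\cO$, and we write $\mS_a$ for the stabiliser of $a\in\cO$.

\subsection{Definition of the algebra $H_{\cO}(D)$}

\paragraph{Coefficients.} Let $R=\CC[x_1^{\pm1},\dots,x_n^{\pm1}]$ and let $K$ be its field of fractions. Set
\[
\bR=\bigoplus_{a\in\cO}R\,e(a)\ \subset\ \bK=\bigoplus_{a\in\cO}K\,e(a)\ ,
\]
where the $e(a)$ are orthogonal idempotents. The group $\mS_n$ acts on these rings by $w(x_i)=x_{w(i)}$ and $w(e(a))=e(wa)$. The skew group algebra $\bK\rtimes\mS_n$ acts on $\bK$. By the linear independence of characters, an element which vanishes on $\bR$ is zero.

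\paragraph{Generators.} For $i\neq j$, let $\eps_{ij}$ be the sum of the $e(a)$ such that $a_i=a_j$ is a real colour, and put
\[
\Delta_{ij}=\sum_{a\in\cO}D_{a_ia_j}(x_i,x_j)\,e(a)\ ,\qquad \ka_{ij}=(1-\eps_{ij})\Delta_{ij}+\eps_{ij}\frac{\Delta_{ij}}{x_i-x_j}\ .
\]
Each of these three families satisfies the rule $w(\ka_{ij})=\ka_{w(i)w(j)}$. Let $s_i=(i,i+1)$.

\begin{defi}
The algebra $H_{\cO}(D)$ is the subalgebra of $\bK\rtimes\mS_n$ generated by $\bR$ and by
\[
T_i=\ka_{i,i+1}\,(s_i-\eps_{i,i+1})\ ,\qquad i=1,\dots,n-1\ .
\]
If there is only one colour, we denote it by $H_n(D)$.
\end{defi}

Note that $T_ie(a)=e(s_ia)T_i$, and that multiplying the $D_{cd}$ by units does not change the algebra.

\paragraph{Examples.} $\bullet$ For one real colour and $D=1$, we get the nil-Hecke algebra over $R$.

$\bullet$ For one real colour and $D=qx-q^{-1}y$, the elements $\sigma_i=T_i+q$ are the Demazure--Lusztig operators. They satisfy $\sigma_ix_i\sigma_i=x_{i+1}$, and $H_n(D)$ is the affine Hecke algebra.

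$\bullet$ For one non-real colour and $D=1$, we get the group algebra of $\ZZ^n\rtimes\mS_n$.

\subsection{Standard basis and relations}

Let $\Inv(w)$ be the set of pairs $(i,j)$ with $i<j$ and $w^{-1}(i)>w^{-1}(j)$. If $w=s_{p_1}\cdots s_{p_l}$ is a reduced expression, then $\Inv(w)$ consists of the $l$ distinct pairs
\begin{equation}\label{inv}
\bigl(u_r(p_r),\,u_r(p_r+1)\bigr)\ ,\qquad u_r=s_{p_1}\cdots s_{p_{r-1}}\ .
\end{equation}
We choose a reduced expression for each $w$ and set $T_w=T_{p_1}\cdots T_{p_l}$. By (\ref{inv}),
\begin{equation}\label{triang}
T_w\in\ka_w\,w+\sum_{\ell(u)<\ell(w)}\bK\,u\ ,\qquad\text{where}\quad \ka_w=\prod_{(i,j)\in\Inv(w)}\ka_{ij}\ .
\end{equation}

\begin{prop}\label{prop-basis}
The $T_w$, for $w\in\mS_n$, form a basis of $H_{\cO}(D)$ as a left $\bR$-module. This algebra is presented by the ring $\bR$, the generators $T_i$ and the relations below. In them $f\in\bR$, and the indices $1,2,3$ stand for any three consecutive indices.
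\begin{align}
T_iT_j&=T_jT_i\qquad\text{if $|i-j|>1$}\,,\label{r0}\\
T_1f-s_1(f)T_1&=\eps_{12}\ka_{12}\bigl(s_1(f)-f\bigr)\,,\label{r1}\\
T_1^2&=(1-\eps_{12})\ka_{12}\ka_{21}-\eps_{12}(\ka_{12}+\ka_{21})T_1\,,\label{r2}\\
T_1T_2T_1-T_2T_1T_2&=E\alpha\,T_1-E\alpha'\,T_2+(\eps_{13}-E)\ka_{13}(\ka_{23}\ka_{32}-\ka_{12}\ka_{21})\,.\label{r3}
\end{align}
Here $E=\eps_{12}\eps_{23}$ and
\[
\alpha=\ka_{13}\ka_{21}+\ka_{12}\ka_{23}-\ka_{23}\ka_{13}\,,\qquad \alpha'=\ka_{13}\ka_{32}+\ka_{23}\ka_{12}-\ka_{12}\ka_{13}\,.
\]
\end{prop}

\begin{proof}
Relations (\ref{r0})--(\ref{r2}) follow at once from the definition. When we expand the left side of (\ref{r3}), the terms in $s_1s_2s_1$, $s_1s_2$ and $s_2s_1$ cancel, and there remains
\[
E\alpha\ka_{12}\,s_1-E\alpha'\ka_{23}\,s_2+\eps_{13}\ka_{13}(\ka_{23}\ka_{32}-\ka_{12}\ka_{21})-E\ka_{12}\ka_{23}(\ka_{12}-\ka_{23})\ .
\]
This is the right side of (\ref{r3}), because
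\[
\alpha\ka_{12}-\alpha'\ka_{23}=\ka_{13}(\ka_{12}\ka_{21}-\ka_{23}\ka_{32})+\ka_{12}\ka_{23}(\ka_{12}-\ka_{23})\ .
\]
All coefficients in the relations lie in $\bR$. Indeed, their only possible poles are simple poles along $x_i=x_j$, on components where the colours $a_i$ and $a_j$ agree. There $\ka_{ij}$ and $\ka_{ji}$ have opposite residues, and the indices $i$ and $j$ are interchangeable in the other factors. So the residues cancel.

In the algebra defined by the relations, (\ref{r1}) moves $\bR$ to the left. Modulo $\bR$-multiples of shorter words, the $T_i$ satisfy the braid relations and have square zero. Hence the $T_w$ span this algebra over $\bR$. Their images in $H_{\cO}(D)$ are independent by (\ref{triang}).
\end{proof}

\section{Loop modules and $R$-matrices}\label{sec-loop}

Let $U$ be the quantum affine algebra, without derivation, of an untwisted or twisted affine Lie algebra. It is a Hopf algebra, graded by $\deg e_0=1$ and $\deg f_0=-1$, the other Chevalley generators having degree zero. All modules are of type 1, and weights are taken for the underlying algebra of finite type. Morphisms of modules are only assumed to be $\CC$-linear and $U$-linear.

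\subsection{Simple modules and their affinisations}

Let $V$ be a finite-dimensional module. For $z\in\CC^\times$, its shift $V(z)$ is obtained by multiplying the action of each homogeneous $u\in U$ by $z^{\deg u}$. The same rule, with $z$ a variable, defines the affinisation $V[z^{\pm1}]$.

We use the following standard facts. See \cite{CP95,CP98} for the first two, and \cite{Ch,Ka,He} for the third.
\begin{itemize}
\item[(i)] A simple finite-dimensional module has a highest weight, and the corresponding weight space is a line.
\item[(ii)] It is determined by its Drinfeld polynomials, a tuple $P_V(t)$ of polynomials with constant term $1$. They are all equal to $1$ only for the trivial module. We normalise them so that $P_{V(z)}(t)=P_V(zt)$. If a tensor product of simple modules is simple, its tuple is the componentwise product of their tuples.
\item[(iii)] Given simple modules $V_1,\dots,V_n$, there is a finite set $\Sigma\subset\CC^\times$ such that $V_1(z_1)\otimes\dots\otimes V_n(z_n)$ is simple whenever $z_i/z_j\notin\Sigma$ for all $i\neq j$.
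\end{itemize}

\paragraph{Loop modules.} Let $V$ be simple and non-trivial. By (ii), the $z$ such that $V(z)\cong V$ form a finite cyclic group. Let $m$ be its order. The isomorphism attached to a generator, normalised to fix a highest vector $v$, has order dividing $m$ by Schur's lemma. Its eigenspaces give a grading $V=\bigoplus_{j\in\ZZ/m}V_j$, compatible with that of $U$, in which $v\in V_0$. As in \cite{CG,Ka}, the \emph{loop module} of $V$ is the submodule
\[
\bV=\bigoplus_{j\in\ZZ}V_j\,z^j\ \subset\ V[z^{\pm1}]\ .
\]
It is free over $\CC[x^{\pm1}]$, where $x=z^m$, and its highest weight space is $\CC[x^{\pm1}]v$. Its fibre at $x=z_0^m$ is $V(z_0)$, so distinct fibres are not isomorphic. We have $V[z^{\pm1}]=\bigoplus_{r=0}^{m-1}z^r\bV\cong\bV^{\oplus m}$. In most examples $m=1$, and $\bV$ is simply the affinisation.

\paragraph{Tensor products.} Shifting $V$ does not change the $U$-module $\bV$. We therefore fix non-trivial simple modules $V_c$, for $c\in J$, none of which is a shift of another. We write $m_c$, $v_c$ and $\bV_c$ for the objects above. For $a\in\cO$, set
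\[
M_a=\bV_{a_1}\otimes\dots\otimes\bV_{a_n}\,,\qquad v_a=v_{a_1}\otimes\dots\otimes v_{a_n}\,,\qquad M=\bigoplus_{a\in\cO}M_a\ .
\]
Each $M_a$ is a free $R$-module of finite rank, with $x_i$ acting on the $i$-th factor. Its highest weight space is $Rv_a$, and the highest weight is the same for all $a\in\cO$. Its fibre at $\xi\in(\CC^\times)^n$ is
\[
M_a(\xi)=V_{a_1}(z_1)\otimes\dots\otimes V_{a_n}(z_n)\,,\qquad\text{where } z_i^{m_{a_i}}=\xi_i\ .
\]
A superscript $K$ denotes extension of scalars from $R$ to $K$.

\subsection{The action of the symmetric group}

A map $\phi$ is called $w$-semilinear if $\phi(fy)=w(f)\phi(y)$ for all scalars $f$.

\begin{lem}\label{lem-R}
Let $a,b\in\cO$ and $w\in\mS_n$.
\begin{enumerate}
\item A morphism from $M_a$ or $M_a^K$ to $M_b^K$ which vanishes on the highest weight space is zero.
\item There is a unique $w$-semilinear morphism $M_a^K\to M_{wa}^K$ sending $v_a$ to $v_{wa}$.
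\end{enumerate}
\end{lem}

\begin{proof}
\textbf{1.} By (iii), some fibre of $M_b$ is simple, so $U$ spans its endomorphism algebra. Hence $K\otimes U$ spans $\End_K(M_b^K)$, and $M_b^K$ is simple over $K\otimes U$. The $K$-span of the image of our morphism is a submodule whose highest weight space is zero. So it is zero.

\vskip .1cm
\textbf{2.} Uniqueness follows from item 1. For existence, it is enough to treat $n=2$ and $w=s_1$, and then to compose. Such a morphism is a solution of a linear system with coefficients in $R$. At a general point, the system describes the morphisms $M_{a}(\xi_2,\xi_1)\to M_{s_1a}(\xi_1,\xi_2)$. These two modules are simple and isomorphic, by (ii) and (iii). So the system has a non-zero solution over $K$. By item 1 it does not kill $v_a$, and we rescale it.
\end{proof}

By uniqueness, these maps define an action of $\bK\rtimes\mS_n$ on $M^K$, which commutes with $U$. On the highest weight space it is the action on $\bK$. From now on we use the same letter for an element and for its action. Thus $s_i$ is the normalised $R$-matrix on the factors $i$ and $i+1$, composed with the exchange of $x_i$ and $x_{i+1}$.

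\begin{defi}\label{def-D}
Take $n=2$. The \emph{denominator} $D_{cd}(x_1,x_2)$ is a generator of the principal ideal formed by the $f\in R$ such that $f s_1(\bV_d\otimes\bV_c)\subset\bV_c\otimes\bV_d$.

The colour $c$ is \emph{real} if $s_1$, acting on $\bV_c\otimes\bV_c$, has no pole along $x_1=x_2$ and reduces to the identity there.
\end{defi}

Let $\pi$ be an irreducible factor of $D_{cd}$. At a general point of the curve $\pi=0$, the map $D_{cd}s_1$ specialises to a non-zero morphism which kills the highest vector. So the source of this morphism is not simple. By (iii), the curve is the image of a curve $z_1=\gamma z_2$, with $\gamma\in\CC^\times$. In particular,
\begin{equation}\label{both}
\text{every irreducible factor of $D_{cd}$ depends on both variables.}
\end{equation}

\begin{rem}
If $V_c\otimes V_c$ is simple, this argument and Schur's lemma show that $c$ is real. The converse is proved in \cite{KKKO} for generic $q$, so Definition \ref{def-D} agrees with the usual terminology. We will not need the converse. Non-real simple modules do exist \cite{Le}.
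\end{rem}

\section{Schur--Weyl duality for loop modules}\label{sec-SW}

We keep the setting of Section \ref{sec-loop}. Let $H=H_{\cO}(D)$ be the algebra attached to the denominators and the real colours of Definition \ref{def-D}.

\subsection{Main result}

\begin{thm}\label{thm-main}
The algebra $H$ preserves $M\subset M^K$, and its action gives an isomorphism
\[
H\ \xrightarrow{\ \sim\ }\ \End_U(M)\ .
\]
\end{thm}

Together with Proposition \ref{prop-basis}, this answers the question of the introduction.

\begin{coro}\label{coro-main}
The centraliser of $U$ in $M_a$ is $e(a)He(a)$. It is a free $R$-module, with basis the $T_we(a)$ for $w\in\mS_a$. The centraliser of $U$ in $V_{a_1}[z_1^{\pm1}]\otimes\dots\otimes V_{a_n}[z_n^{\pm1}]$ is the algebra of square matrices of size $m_{a_1}\cdots m_{a_n}$ over $e(a)He(a)$.
\end{coro}

One half of the theorem is immediate. The operator $\Delta_{i,i+1}s_i$ preserves $M$ by the definition of the denominators. If $a_i=a_{i+1}$ is real and $y\in M_a$, then $\Delta_{i,i+1}(s_i-1)y$ lies in $M_a$ and vanishes along $x_i=x_{i+1}$. So it is divisible by $x_i-x_{i+1}$. Hence $T_i$ preserves $M$. The action of $H$ is faithful, because it is already faithful on the highest weight space $\bR$. The rest of this section proves surjectivity.

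\subsection{Endomorphisms with rational coefficients}

Fix $a\in\cO$. An element $u\in U$ of weight zero satisfies $uv_a=\chi(u)v_a$, with $\chi(u)\in R$. The values of $\chi$ form a subalgebra $B$ of $R$.

\begin{lem}\label{lem-field}
The field of fractions $F$ of $B$ is the field of invariants $K^{\mS_a}$.
\end{lem}

\begin{proof}
An element $w\in\mS_a$ commutes with $U$ and fixes $v_a$, so it fixes $\chi(u)$. Hence $F\subset K^{\mS_a}$, and it remains to see that $[K:F]=|\mS_a|$.

Let $G\subset\CC^\times$ be the countable group generated by the roots of unity, the roots of the Drinfeld polynomials of the $V_c$, and the set $\Sigma$ given by (iii) for $V_{a_1},\dots,V_{a_n}$. Call a point $\xi$ generic if the corresponding $z_1,\dots,z_n$ lie in distinct cosets of $G$. Generic points are Zariski dense. Let $\xi$ be generic, and let $\eta$ be a point at which all elements of $B$ take the same values as at $\xi$. We claim that $\eta\in\mS_a\xi$.

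Let $v^*$ be the coordinate along $v_a$ in the weight decomposition of a fibre. The linear form $u\mapsto\langle v^*,uv_a\rangle$ on $U$ is the same for $M_a(\xi)$ and $M_a(\eta)$. Since $M_a(\xi)$ is simple, it is the quotient of $U$ by the left ideal
\[
\{u\in U\ |\ \langle v^*,u'uv_a\rangle=0\ \text{ for all } u'\in U\}\ .
\]
This ideal contains the annihilator of $v_a$ in $M_a(\eta)$. So $M_a(\xi)$ is a subquotient of $M_a(\eta)$, and the two are isomorphic because they have the same dimension. If $z'_1,\dots,z'_n$ correspond to $\eta$, then (ii) gives
\[
\prod_iP_{V_{a_i}}(z_it)=\prod_iP_{V_{a_i}}(z'_it)\ .
\]
The $i$-th factor on the left is non-trivial, and its roots lie in $z_i^{-1}G$. These $n$ cosets are distinct. So there is a permutation $w$ such that $z'_{w(i)}\in z_iG$ for all $i$, and the $w(i)$-th factor on the right equals the $i$-th factor on the left. Thus $V_{a_{w(i)}}(z'_{w(i)})\cong V_{a_i}(z_i)$. This means that $a_{w(i)}=a_i$ and $\eta_{w(i)}=\xi_i$, which proves the claim.

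Choose a finitely generated subalgebra $B'\subset B$ which has field of fractions $F$ and separates the same pairs of points as $B$. This is possible since $K$ is a finitely generated field and $R\otimes R$ is Noetherian. The fibre of $\mathrm{Spec}\,R\to\mathrm{Spec}\,B'$ through any generic point has exactly $|\mS_a|$ elements. In characteristic zero, the general fibre has $[K:F]$ elements if this degree is finite, and is infinite otherwise. The lemma follows.
\end{proof}

\begin{prop}\label{prop-rat}
Every morphism $\phi:M_a\to M_b^K$ is of the form $\sum_{w}f_w\,w$, where $f_w\in K$ and $w$ runs over the permutations such that $wa=b$.
\end{prop}

\begin{proof}
Composing with a permutation, we may assume that $b=a$. The map $\phi$ preserves weights, so $\phi(fv_a)=\psi(f)v_a$ for some map $\psi:R\to K$. Since $\phi$ commutes with $U$, the map $\psi$ is $B$-linear. By Lemma \ref{lem-field}, the field $K$ is algebraic over $F$, so it is obtained from $R$ by inverting the non-zero elements of $B$. Hence $\psi$ extends to an $F$-linear endomorphism of $K$.

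The extension $K/F$ is Galois with group $\mS_a$. Therefore $\psi=\sum_{w\in\mS_a}f_w\,w$ for some $f_w\in K$. The morphism $\phi-\sum f_w\,w$ vanishes on the highest weight space, so it is zero by Lemma \ref{lem-R}.
\end{proof}

\subsection{Poles}

Let $\fp=(\pi)$ be a prime ideal of $R$ of height one, with valuation $\nu_\fp$. We write $M_{b,\fp}$ for the localisation of $M_b$. For a non-zero semilinear map $\phi:M_a\to M_b^K$, let $\nu_\fp(\phi)$ be the largest integer $r$ such that $\phi(M_a)\subset\pi^rM_{b,\fp}$, and put $\nu_\fp(0)=+\infty$. We say that $\fp$ is \emph{of type} $\{i,j\}$ if $\pi$ is, up to a unit, a polynomial in $x_i$ and $x_j$ which depends on both. A prime has at most one type.

\begin{lem}\label{lem-order}
Let $wa=b$. For the map $w:M_a\to M_b^K$, we have
\[
\nu_\fp(w)=-\sum_{(i,j)\in\Inv(w)}\nu_\fp\bigl(D_{b_ib_j}(x_i,x_j)\bigr)\ .
\]
If there is no $(i,j)\in\Inv(w)$ such that $\fp$ is of type $\{i,j\}$, then $w$ is a bijection from $M_{a,w^{-1}\fp}$ to $M_{b,\fp}$.
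\end{lem}

\begin{proof}
For $w=s_p$, the formula is the definition of the denominator. If $\fp$ is not of type $\{p,p+1\}$, then by (\ref{both}) neither $s_p$ nor its inverse $s_p$ has a pole at the relevant prime. This gives the second assertion for $s_p$.

In general, take a reduced expression of $w$ and use the notation of (\ref{inv}). The $r$-th factor has to be examined at the prime $u_r^{-1}\fp$. This prime is of type $\{p_r,p_r+1\}$ exactly when $\fp$ has the type given by the $r$-th inversion. That happens for at most one $r$, and all the other factors are bijections between the localisations. Both assertions follow.
\end{proof}

The next lemma is a version for modules of the residue conditions of \cite{KK,GKV}.

\begin{lem}\label{lem-res}
Suppose that $\phi=\sum_{ua=b}f_u\,u$ maps $M_a$ into $M_b$, and that $\nu_\fp(f_w\,w)<0$. Then $\fp=(x_i-x_j)$ for some $i<j$ with $b_i=b_j$. Moreover, for the transposition $t=(i,j)$,
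\[
\nu_\fp(f_w\,w)=\nu_\fp(f_{tw}\,tw)=-1\qquad\text{and}\qquad (f_w\,w+f_{tw}\,tw)(M_a)\subset M_{b,\fp}\ .
\]
\end{lem}

\begin{proof}
For $g\in R$ and $w'\in\mS_n$, the map
\begin{equation}\label{kill}
\phi\,g-w'(g)\,\phi=\sum_u\bigl(u(g)-w'(g)\bigr)f_u\,u
\end{equation}
also sends $M_a$ into $M_b$, and it has no term in $w'$. Let $w'\neq w$. We can choose a coordinate $g$ with $w(g)-w'(g)\notin\fp$, unless $\fp=(x_i-x_j)$ and $w'=tw$ with $t=(i,j)$. Applying (\ref{kill}) successively, we remove all the terms $w'\neq w$ for which such a choice exists. In doing so we multiply $f_w$ by some $h\in R\setminus\fp$.

If no other term remained, we would have $\nu_\fp(f_w\,w)\geq0$. So $\fp=(x_i-x_j)$ and $twa=b$, which means that $b_i=b_j$. We are left with a map $hf_w\,w+h'f_{tw}\,tw$ sending $M_a$ into $M_b$. Here $h'\equiv h$ modulo $\fp$, because $t$ acts trivially on $R/\fp$.

Now apply (\ref{kill}) with $g=x_{w^{-1}(i)}$, and with $w'=tw$ or $w'=w$. We find that each of the two terms has at most a simple pole at $\fp$. So $(h'-h)f_{tw}\,tw$ has no pole, and neither has $f_w\,w+f_{tw}\,tw$. Since the first term of this sum has a pole, so has the second.
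\end{proof}

\subsection{End of the proof of Theorem \ref{thm-main}}

Let $\phi:M_a\to M_b$ be a non-zero morphism. By Proposition \ref{prop-rat}, we have $\phi=\sum f_u\,u$. Let $w$ be of maximal length among the permutations with $f_w\neq0$, and let $\ka\in K$ be the coefficient of $e(b)$ in $\ka_w$. We claim that
\begin{equation}\label{claim}
\nu_\fp(f_w)\geq\nu_\fp(\ka)\qquad\text{for every prime $\fp$ of height one.}
\end{equation}
Granting this, $f_w/\ka$ lies in $R$. By (\ref{triang}), subtracting $(f_w/\ka)T_we(a)$ from $\phi$ removes the term in $w$ and changes only terms of smaller length. Repeating this, we find that $\phi\in H$, which proves the theorem.

To prove (\ref{claim}), recall that $\ka$ is the product of the denominators appearing in Lemma \ref{lem-order}, divided by the $x_i-x_j$ for which $(i,j)\in\Inv(w)$ and $b_i=b_j$ is real. So (\ref{claim}) holds when $\nu_\fp(f_w\,w)\geq0$.

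Otherwise we are in the situation of Lemma \ref{lem-res}. Since $f_{tw}\neq0$, we have $\ell(tw)<\ell(w)$, that is, $(i,j)\in\Inv(w)$. Since $\nu_\fp(f_w\,w)=-1$, the inequality (\ref{claim}) holds as soon as the colour $b_i=b_j$ is real. We show that it is.

Cut a reduced expression of $w$ at the letter corresponding to the inversion $(i,j)$. This gives $w=w_1s_pw_2$ and $tw=w_1w_2$. The prime $\fp'=w_1^{-1}\fp$ is generated by $x_p-x_{p+1}$. We have $(i,j)\notin\Inv(w_1)$ and $(p,p+1)\notin\Inv(w_2)$. So, by Lemma \ref{lem-order}, the maps $w_1$ and $w_2$ are bijections between the relevant localisations. Write
\[
(x_i-x_j)(f_w\,w+f_{tw}\,tw)=w_1\,(g\,s_p+h)\,w_2\ ,\qquad g,h\in K\ .
\]
By Lemma \ref{lem-res}, the function $h$ is a unit at $\fp'$, the map $gs_p$ has no pole at $\fp'$, and $gs_p+h$ vanishes modulo $\fp'$ on $w_2(M_a)$.

Modulo $\fp'$, the map $gs_p+h$ is linear over $R_{\fp'}$, because $s_p$ acts trivially on the residue field. So it vanishes modulo $\fp'$ on the whole of $M_{w_2a,\fp'}$. Evaluating on the highest vector gives $g\equiv-h$. Hence $g$ is a unit, and $s_p$ has no pole at $\fp'$ and reduces to the identity there. The colour is real, and the proof is complete.\hfill$\square$

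\begin{rem}\label{rem-KKK}
We use the completions recalled in Appendix \ref{app-comp}. By flatness, $\wh H$ is the algebra of all $\wh Z$-linear endomorphisms of $\wh M$ commuting with $U$. Suppose that all colours are real. Then $\wh M$ is the space on which \cite{KKK} makes a quiver Hecke algebra act, for the family formed by the distinct modules among the $V_{a_i}(z_i)$. On each summand of $\wh M$, the generators used there are obtained from the $T_i$ by adding a function and multiplying by a unit. Hence that action, extended to the completion, gives the whole centraliser. No condition on the quiver is needed.
\end{rem}

\section{The situation of symmetric powers}\label{sec-sym}

Let $U$ be of type $\wh{sl}_N$, with $N\geq2$. For $k\geq1$, let $L^N_{(k)}$ be the $k$-th symmetric power of the vector representation, seen as an evaluation module. The roots of its first Drinfeld polynomial form a progression of $k$ terms with ratio $q^2$, and its other Drinfeld polynomials are equal to $1$. So its loop module is its affinisation.

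These modules are real. For a suitable normalisation of the evaluation parameters, their denominators are
\begin{equation}\label{den}
D_{kl}(x,y)=\prod_{p=1}^{\min(k,l)}\bigl(q^{|k-l|+2p}x-y\bigr)\ ;
\end{equation}
see \cite{OS}. The opposite convention for the coproduct replaces the variables by their inverses.

\begin{defi}
Let $\bk=(k_1,\dots,k_n)$ be a sequence of positive integers. Take the $k_i$ as colours, all of them real, with the polynomials (\ref{den}), and let $\cO$ be the orbit of $\bk$. The \emph{affine fused Hecke algebra} is
\[
H^{\mathrm{aff}}_{\bk,n}(q)=e(\bk)\,H_{\cO}(D)\,e(\bk)\ .
\]
\end{defi}

\begin{coro}\label{coro-sym}
For every $N\geq2$, the centraliser of $U$ in
\[
L^N_{(k_1)}[x_1^{\pm1}]\otimes\dots\otimes L^N_{(k_n)}[x_n^{\pm1}]
\]
is isomorphic to $H^{\mathrm{aff}}_{\bk,n}(q)$.
\end{coro}

For $\bk=(1,\dots,1)$ this algebra is the affine Hecke algebra, and we recover the centraliser theorem of \cite{FH} over $\CC$. For any constant sequence, the $R$-matrix is the image of the Baxterised element of the fused Hecke algebra constructed in \cite{CrP2}, suitably normalised. So these elements and the spectral parameters account for all the endomorphisms.

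There are two differences with the finite centralisers of \cite{CrP1}. First, nothing has to be divided out when $n>N$. Second, the affine algebra has rank $n!$ over $R$ for every constant sequence $(k,\dots,k)$, whereas the dimension of the fused Hecke algebra grows with $k$. Further examples are given in Appendix \ref{app-ex}.

\section{The second commutant}\label{sec-second}

In this section $q$ is transcendental. We return to a general $U$. The ring $Z=\bR^{\mS_n}$ is central in $H$. We compare the two algebras
\[
A\ \subset\ C=\End_H(M)\ ,
\]
where $A$ is generated by $Z$ and by the image of $U$. Both are finitely generated $Z$-modules. We compare them after completion at an orbit $\Omega$ of pairs $(a,\xi)$, with the notation of Appendix \ref{app-comp}.

We use the following theorem of Kang, Kashiwara, Kim and Oh \cite[Theorem 3.12]{KKKO}. Let $X$ and $X'$ be simple modules, with $X$ real. Then $X\otimes X'$ has a simple head. This head is the image of the renormalised $R$-matrix $X\otimes X'\to X'\otimes X$, that is, of the specialisation of the $R$-matrix multiplied by its denominator.

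\subsection{Equality outside codimension two}

\begin{lem}\label{lem-crit}
We have $\wh A=\wh C$ in each of the following cases.
\begin{enumerate}
\item The module $M_a(\xi)$ is simple.
\item The orbit $\Omega$ has $n!$ elements, and each composition factor of $M_a(\xi)$ has multiplicity one and is the head of $M_b(\eta)$ for some $(b,\eta)\in\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be a primitive idempotent of $\wh A$. In both cases, $e\wh M$ is free of rank one over $\wh\bR$.

\vskip .1cm
\textbf{1.} The algebra $\wh A$ has a single simple module. So $\wh A$ and $\wh C$ are matrix algebras over $e\wh Ae$ and $e\wh Ce$, with the same matrix units. An element of $e\wh Ce$ acts on $e\wh M$ as multiplication by an element of $\wh\bR$. It commutes with $\mS_n$, so this element lies in $\wh Z$. Hence $e\wh Ce=e\wh Ae$.

\vskip .1cm
\textbf{2.} Choose $(b,\eta)$ such that the simple module of $e$ is the head of $M_b(\eta)$. Put $\Lambda=\wh M_{b,\eta}$, and let $y$ be a generator of $e\Lambda$. The image of $y$ in the head is non-zero, so $\wh Ay=\Lambda$ by Nakayama's lemma. Given $\phi\in\wh Ce$, there is therefore $u\in\wh Ae$ such that $\phi(y)=uy$. Then $\phi-u$ vanishes on $\Lambda$. It commutes with $\mS_n$, so it vanishes on $\wh M$. Thus $\wh Ce=\wh Ae$ for every primitive idempotent $e$.
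\end{proof}

\begin{thm}\label{thm-hull}
Assume that all colours are real, and that the polynomials $D_{cd}(x,y)D_{dc}(y,x)$ have no multiple factor. Then the support of $C/A$ has codimension at least two in $\mathrm{Spec}\,Z$, and $C$ is the reflexive hull of the $Z$-module $A$. If $n\leq2$, then $A=C$.
\end{thm}

\begin{proof}
By (iii) and Lemma \ref{lem-crit}, the support lies in finitely many hypersurfaces $z_i=\gamma z_j$. It is enough to find a point of each of them at which $\wh A=\wh C$. Using $\mS_n$, we may assume that $(i,j)=(1,2)$. Let $\pi(x_1,x_2)=0$ be the equation of the hypersurface.

Take any $z_1,z_2$ with $z_1=\gamma z_2$, and take $z_3,\dots,z_n$ general. Write $M_a(\xi)=X_1\otimes X_2\otimes W$. By (iii), the tensor product with $W$ keeps simple the modules $X_1$ and $X_2$ and all the composition factors of $X_1\otimes X_2$.

Let $\tau=\Delta_{12}s_1$, so that $\tau^2=\Delta_{12}\Delta_{21}$. On the first two factors, $\tau$ specialises to the renormalised $R$-matrices
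\[
r:X_1\otimes X_2\to X_2\otimes X_1\ ,\qquad r':X_2\otimes X_1\to X_1\otimes X_2\ .
\]
Their images $Y$ and $Y'$ are simple. If $\pi$ does not divide $\tau^2e(a)$, then $r$ is an isomorphism. So $X_1\otimes X_2$ is simple, and so is $M_a(\xi)$. The first case of Lemma \ref{lem-crit} applies.

Otherwise $\pi$ divides $\tau^2e(a)$ exactly once. Restrict the first two factors to a line transverse to $\pi=0$. Locally on this line, $\tau^2$ is a uniformiser, and it follows that $\ker r=\mathrm{im}\,r'$. So $X_1\otimes X_2$ has exactly two composition factors, $Y$ and $Y'$. Only one of them contains the highest weight. Hence the composition factors of $M_a(\xi)$ are the two non-isomorphic modules $Y\otimes W$ and $Y'\otimes W$.

The modules $X_1\otimes(X_2\otimes W)$ and $X_2\otimes(X_1\otimes W)$ have simple heads, which must be $Y\otimes W$ and $Y'\otimes W$ respectively. Finally, $\Omega$ has $n!$ elements, because the denominator of a real colour does not vanish on the diagonal. So the second case of Lemma \ref{lem-crit} applies.

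When $n\leq2$, this argument covers every point. In general, $C$ is the kernel of a map between finitely generated free $Z$-modules, so it is reflexive. It is therefore the reflexive hull of $A$.
\end{proof}

By (\ref{den}), the theorem applies to all tensor products of symmetric powers.

\subsection{The situation of a constant sequence $\bk=(k,k,\dots)$}

\begin{thm}\label{thm-second}
Let $N\geq2$ and $M=L^N_{(k)}[z^{\pm1}]^{\otimes n}$. Then $A=C$ if and only if $k=1$ or $n\leq2$.
\end{thm}

\begin{proof}
For $n\leq2$ this is Theorem \ref{thm-hull}. For $k=1$, the algebra $C$ is the affine $q$-Schur algebra and $A$ is the image of quantum affine $gl_N$. Their equality is \cite[Theorem 3.8.1]{DDF}.

Now let $k\geq2$ and $n\geq3$. We exhibit a point at which two composition factors cannot be told apart by the $R$-matrices.

\vskip .2cm
\textbf{1. Three modules for $\wh{sl}_2$.} For $i\leq j+1$, let $V[i,j]$ be the simple module with Drinfeld polynomial $\prod_{p=i}^j(1-q^{2p}t)$. We compute in the Grothendieck ring, which is commutative \cite{FR}, and we use \cite[\S4]{CP91}. A product of such modules is simple if any two of the intervals are nested or separated by a gap. For $i<i'\leq j+1\leq j'$, we have
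\begin{equation}\label{strings}
V[i,j]\cdot V[i',j']=V[i,j']\cdot V[i',j]+V[i,i'-2]\cdot V[j+2,j']\ .
\end{equation}
We call the two simple terms on the right the upper and the lower factor.

Let $X_1=V[0,k-1]$, $X_2=V[1,k]$ and $X_3=V[2,k+1]$. The lower factors of $X_1X_2$ and of $X_2X_3$ are trivial. The lower factor of $X_1X_3$ is $V[0,0]\cdot V[k+1,k+1]$, and three applications of (\ref{strings}) give
\[
V[0,0]\cdot V[k+1,k+1]\cdot X_2=V[0,k+1]+V[2,k-1]+X_1+X_3\ .
\]
The product of $X_2$ with the upper factor of $X_1X_3$ is simple, because the three intervals are nested.

So $V[0,k+1]$ and $V[2,k-1]$ are non-isomorphic composition factors of $X_1X_2X_3$, each of multiplicity one. For each pair of indices, $X_1X_2X_3$ is the sum of two parts, obtained by multiplying the upper or the lower factor of the pair by the third module. Our two simple modules always lie in the same part: the upper one for $\{1,2\}$ and $\{2,3\}$, and the lower one for $\{1,3\}$.

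\vskip .2cm
\textbf{2. General $N$ and $n$.} Choose $\xi$ such that the first Drinfeld polynomials of the first three factors of $M(\xi)$ are those of $X_1,X_2,X_3$, and take $\xi_4,\dots,\xi_n$ general. Then $\Omega$ has $n!$ elements. By (\ref{den}), a denominator vanishes exactly for the three pairs contained in $\{1,2,3\}$.

Let $X$ be a subquotient of a tensor product of symmetric powers of total degree $d$. Denote by $X^\flat$ the sum of its weight spaces of weights $d\omega_1-j\alpha_1$, for $j\geq0$. This is a module for the copy of quantum affine $sl_2$ attached to the first node. The operation $\flat$ is exact. By \cite[\S2]{CP96b}, it sends a simple module to zero or to the simple module with the same first Drinfeld polynomial, and it is multiplicative on Grothendieck classes.

By (iii), the composition factors of $X_1X_2X_3$ remain simple and distinct after multiplication by the $n-3$ general factors. So the two modules found in the first step lift to non-isomorphic composition factors $L$ and $L'$ of $M(\xi)$, each of multiplicity one.

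For each pair in $\{1,2,3\}$, the product of the two corresponding factors of $M(\xi)$ has two composition factors $Y$ and $Y'$, by the proof of Theorem \ref{thm-hull}. The operation $\flat$ sends them to the upper and the lower factor, in some order. We conclude that:
\begin{itemize}
\item[$(*)$] the product of $Y$, or of $Y'$, with the $n-2$ other factors of $M(\xi)$ contains $L$ if and only if it contains $L'$.
\end{itemize}

\textbf{3. An element of $\wh C$ outside $\wh A$.} Write $\wh M=\bigoplus_w\Lambda_w$, where $\Lambda_w$ is the completion of $M$ at $w\xi$. Let $e,e'\in\wh A$ be primitive idempotents for $L$ and $L'$. Each $e\Lambda_w$ and each $e'\Lambda_w$ is free of rank one over $\wh Z$. Choose generators $y$ and $y'$ for $w=1$. Over the field of fractions of $\wh Z$, the rule $\theta(wy)=wy'$ defines a linear bijection which commutes with $\bR$ and with $\mS_n$. We claim that $\theta(e\Lambda_w)=e'\Lambda_w$ for all $w$.

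This holds for $w=1$. To pass from $w$ to $s_pw$, we use the map $\tau=\Delta_{p,p+1}s_p$ from $\Lambda_w$ to $\Lambda_{s_pw}$. If the two exchanged factors are not both among the first three, $\tau$ is an isomorphism.

Otherwise $\tau^2$ acts as a prime element $\pi$ of $\wh Z$. So $\tau(e\Lambda_w)$ is either $e\Lambda_{s_pw}$ or $\pi e\Lambda_{s_pw}$. The first case occurs exactly when $L$ is a composition factor of the image of the specialisation of $\tau$. This image is the product of $Y$ or $Y'$ with the other factors. By $(*)$, the same case occurs for $e$ and for $e'$, and the claim follows.

So $\theta$ is an isomorphism of $\wh H$-modules from $e\wh M$ to $e'\wh M$. The maps $\theta e$ and $\theta^{-1}e'$ belong to $\wh C$, and their two products are $e$ and $e'$. If they both belonged to $\wh A$, the simple modules $L$ and $L'$ would be isomorphic. Hence $\wh A\neq\wh C$.
\end{proof}

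\appendix

\section{Completions and idempotents}\label{app-comp}

\paragraph{Completions.} The ring $Z=\bR^{\mS_n}$ is isomorphic to $R^{\mS_a}$. Both $\bR$ and $M$ are free $Z$-modules of finite rank. The maximal ideals of $Z$ correspond to the $\mS_n$-orbits $\Omega$ of pairs $(a,\xi)\in\cO\times(\CC^\times)^n$. Fix such an orbit, let $\wh Z$ be the completion of $Z$ there, and let a hat denote extension of scalars to $\wh Z$. Then
\[
\wh\bR=\prod_{(b,\eta)\in\Omega}\wh R_\eta\ ,\qquad \wh M=\bigoplus_{(b,\eta)\in\Omega}\wh M_{b,\eta}\ ,\qquad \wh Z=\wh\bR^{\mS_n}\ ,
\]
where $\wh R_\eta$ and $\wh M_{b,\eta}$ are the completions of $R$ and $M_b$ at $\eta$. If $\Omega$ has $n!$ elements, each $\wh R_\eta$ is identified with $\wh Z$.

Completion is flat, so it commutes with taking commutants. The orbit $\Omega$ lies outside the support of $C/A$ if and only if $\wh A=\wh C$. After inverting the non-zero elements of $Z$, the algebra $H$ becomes $\bK\rtimes\mS_n$. So a $\wh Z$-linear endomorphism of $\wh M$ commutes with $H$ if and only if it commutes with $\bR$ and with $\mS_n$, the latter acting after this localisation.

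\paragraph{Idempotents.} The algebra $\wh A$ is finite over a complete local ring, so idempotents lift from its semisimple quotient. In particular, $1$ is a sum of orthogonal primitive idempotents. Each primitive idempotent $e$ corresponds to a simple module $L$, with $\dim eL=1$. Two of them correspond to the same module if and only if they can be written as $uu'$ and $u'u$, with $u,u'\in\wh A$.

The module $e\wh M_{b,\eta}$ is free over $\wh R_\eta$, and its rank is the multiplicity of $L$ in $M_b(\eta)$. This rank does not depend on $(b,\eta)\in\Omega$, since $e$ commutes with $\mS_n$. It is not zero, since $\wh A$ acts faithfully. Thus the simple $\wh A$-modules are the composition factors of $M_a(\xi)$.

\section{Examples}\label{app-ex}

\paragraph{The symmetric square.} For $k=2$, we can take $D=(qx-q^{-1}y)(q^2x-q^{-2}y)$. The quadratic relation (\ref{r2}) becomes
\[
T_i^2=-(q^3-q^{-3})(x_i+x_{i+1})\,T_i\ .
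\]

\paragraph{Fundamental modules in types $D$ and $E$.} The modules below are real, and their loop modules are their affinisations. By \cite{Fu2}, their denominators are $\prod_\gamma(\gamma x-y)$, where $\gamma$ runs over the following values.
\begin{center}
\begin{tabular}{c|c|l}
type & dimension of $V$ & values of $\gamma$\\ \hline
$D_N^{(1)}$ (vector module) & $2N$ & $q^2,\ q^{2N-2}$\\
$E_6^{(1)}$ & $27$ & $q^2,\ q^8$\\
$E_7^{(1)}$ & $56$ & $q^2,\ q^{10},\ q^{18}$\\
$E_8^{(1)}$ & $249$ & $q^2,\ q^{12},\ q^{20},\ q^{30}$
\end{tabular}
\end{center}
In each case the centraliser in $V[z^{\pm1}]^{\otimes n}$ is $H_n(D)$, for every $n$. In type $D_N^{(1)}$, the rank enters only through the parameter $q^{2N-2}$. The vector module of $D_5^{(1)}$ and the $27$-dimensional module of $E_6^{(1)}$ have isomorphic centralisers in all tensor powers.

\paragraph{A non-real module.} For one non-real colour, the $T_i$ satisfy the braid relations exactly. The other relations are $T_if=s_i(f)T_i$ and $T_i^2=D(x_i,x_{i+1})D(x_{i+1},x_i)$.

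\end{document}
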